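\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\mbf}{\boldsymbol}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Monotone Chains via an Euler Product]{Monotone Chains of Cusp Form Coefficients via an Euler Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klurman and Mangerel proved that the absolute values of the Fourier coefficients of $k$ primitive non-CM cusp forms of equal weight, taken at $n+a_1,\ldots,n+a_k$, appear in any prescribed order with relative natural density $1/k!$. We give a short proof of this theorem under weaker hypotheses. An elementary inequality of Bonferroni type expresses the relevant characteristic function as an Euler product, and the effective Sato--Tate theorem evaluates that product. No moments are computed, and the non-vanishing condition needs no separate sieve.

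As a complement, we show that signed chains of length at most three have relative logarithmic density exactly $1/k!$, whether or not two of the forms coincide. Longer signed chains are treated under a uniform version of Elliott's conjecture.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Erd\H{o}s \cite{Erd}, the only positive monotone multiplicative functions are the powers of $n$. For a multiplicative function that fluctuates strongly at the primes, one expects much more than a failure of monotonicity: its values at $n+a_1,\ldots,n+a_k$ should fall into each of the $k!$ possible orders equally often. This paper concerns that expectation for the coefficients of cusp forms.

Throughout, a \emph{form} is a primitive holomorphic cusp form $f(z)=\sum_{n\geq1}b_f(n)e(nz)$ without complex multiplication, with trivial nebentypus and with $b_f(1)=1$. If $f$ has weight $m$, we put
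$$
\lambda_f(n):=b_f(n)n^{-(m-1)/2},\qquad \mc N_f:=\{n\in\mb N:b_f(n)\neq0\}.
$$
The function $\lambda_f$ is real and multiplicative, and $|\lambda_f(p)|\le2$ by Deligne's bound. Given forms $f_1,\ldots,f_k$, we abbreviate these objects to $b_j,\lambda_j,\mc N_j$, and set $\mc N:=\bigcap_j\mc N_j$. We write $d(S)$ for the natural density of a set $S$, and $\mb U$ for the closed unit disc.

\subsection{Unsigned orderings}
For the Ramanujan function, Bilu, Deshouillers, Gun and Luca \cite{BDGL} showed that each ordering of consecutive values of $|\tau|$ occurs infinitely often, subject to a non-vanishing condition. Klurman and Mangerel \cite{KM} strengthened this to the following statement.

\begin{cor}\label{cor:tau}
Suppose that $a_1,\ldots,a_k$ are distinct and $\tau(a_1)\cdots\tau(a_k)\ne0$. Then the integers $n$ with
$$
0<|\tau(n+a_1)|<\cdots<|\tau(n+a_k)|
$$
have positive natural density. The density equals $1/k!$ if $\tau$ never vanishes on $\mb N$.
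\end{cor}

Their main theorem allows a different form at each shift. It uses the following notion, in which $\Delta_{\mbf a}:=\prod_{i<j}(a_j-a_i)$.

\begin{defn}
A tuple $\mbf a=(a_1,\ldots,a_k)$ is \emph{$\mbf f$-admissible} if the $a_j$ miss a residue class modulo each prime $p\notin\mc N$ that divides $\Delta_{\mbf a}$.
\end{defn}

Our aim is to give a short proof of that theorem, in the following form.

\begin{thm}\label{thm:main}
Let $k\ge1$, let $f_1,\ldots,f_k$ be forms of the same weight, and let $a_1,\ldots,a_k\ge0$ be distinct integers. Let $\mc A$ be either of the sets
\begin{equation}\label{eq:A}
\{n\in\mb N:n+a_j\in\mc N\text{ for all }j\},\qquad
\{n\in\mb N:n+a_j\in\mc N_j\text{ for all }j\}.
\end{equation}
a) The set $\mc A$ has a natural density, and
$$
d\big(\{n\in\mc A:|b_1(n+a_1)|<\cdots<|b_k(n+a_k)|\}\big)=\frac{d(\mc A)}{k!}.
$$
b) Suppose that the levels are squarefree, that $\mbf a$ is $\mbf f$-admissible, and that
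\begin{equation}\label{eq:hyp}
b_j(p)\ne0\ \Longrightarrow\ b_j(p^\nu)\neq0\qquad\text{for all $j$, all primes $p$ and all $\nu\ge1$.}
\end{equation}
Then $d(\mc A)>0$.
\end{thm}

\begin{rem}
This contains \cite[Theorem 1.7]{KM}. The first set in \eqref{eq:A} gives the relative density $1/k!$ stated there. The second shows that $\{n:0<|b_1(n+a_1)|<\cdots<|b_k(n+a_k)|\}$ has a positive natural density. Assumption (A) of \cite{KM} consists of \eqref{eq:hyp} and a lower bound $|b_j(p^\nu)|\ge p^{-C\nu}$. We do not need the lower bound.
\end{rem}

\subsection{Signed orderings}
Let $\mc A$ be the first set in \eqref{eq:A}, and put
$$
\mc C:=\{n\in\mc A:b_1(n+a_1)<\cdots<b_k(n+a_k)\}.
$$
Theorem 1.10 of \cite{KM} states that $\mc C$ has upper density at least $d(\mc A)/k!$ if $k=2$, or if $k=3$ and two of the forms agree. We obtain somewhat more.

\begin{thm}\label{thm:uncond}
Let $k\in\{2,3\}$, and assume the hypotheses of Theorem \ref{thm:main}. Then $\mc C$ has logarithmic density $d(\mc A)/k!$. In particular, its upper density is at least $d(\mc A)/k!$.
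\end{thm}

For longer chains we need Elliott's conjecture. Recall the pretentious distance, given by $\mb D(g,h;x)^2:=\sum_{p\le x}(1-\Re g(p)\overline{h(p)})/p$. We call a function $g:\mb N\to\mb U$, possibly depending on $x$, \emph{non-pretentious} if
$$
\inf_{|t|\le Ax}\mb D(g,\chi(n)n^{it};x)\to\infty\qquad(x\to\infty)
$$
for each fixed Dirichlet character $\chi$ and each fixed $A\ge1$.

\begin{conj}[Elliott's conjecture, uniform version]\label{conj:Ell}
Fix distinct integers $a_1,\ldots,a_k\ge0$. Let $g_1,\ldots,g_k:\mb N\to\mb U$ be multiplicative functions, possibly depending on $x$, one of which is non-pretentious. Then $\sum_{n\le x}\prod_jg_j(n+a_j)=o(x)$.
\end{conj}

\begin{thm}\label{thm:cond}
Assume Conjecture \ref{conj:Ell} and the hypotheses of Theorem \ref{thm:main}. Then $d(\mc C)=d(\mc A)/k!$ for every $k\ge2$.
\end{thm}

\begin{rem}
This corresponds to \cite[Theorem 1.14]{KM}. The conjecture is stated there for fixed functions, as in \cite{MRT}, but it is applied to functions that vary with $x$. We have made that uniformity explicit, and we do not prove Theorem \ref{thm:cond} from the version for fixed functions.
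\end{rem}

\subsection{Main technical propositions}
Write $L:=\log\log x$ and $c:=1/2+\pi^2/12$. For each $j$, let $\mc M_j$ be the intersection of $\mc N_j$ with the sets $\mc N_f$ of finitely many further forms $f$, possibly none. For $s\in\mb R$ define
$$
g_{j,s}(n):=\begin{cases}|\lambda_j(n)|^{is}&\text{if }n\in\mc M_j,\\0&\text{otherwise,}\end{cases}
\qquad\quad
\kappa(s):=\exp\big(-\tfrac12(is+cs^2)L\big).
$$
Each $g_{j,s}$ is multiplicative with values in $\mb U$. Let $\nu_p$ denote the $p$-adic valuation. Implied constants may depend on the forms, on the shifts, and on the number $T$ below.

\begin{prop}\label{prop:main}
Let $f_1,\ldots,f_k$ be forms and let $a_1,\ldots,a_k\ge0$ be distinct integers. There is a constant $\delta\ge0$ such that, for each fixed $T$ and uniformly for $|s_1|,\ldots,|s_k|\le T/\sqrt L$,
$$
\frac1x\sum_{n\le x}\prod_{j\le k}g_{j,s_j}(n+a_j)=\delta\prod_{j\le k}\kappa(s_j)+o(1).
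$$
Moreover, $\delta>0$ if for every prime $p$ there is an integer $n>-\min_ja_j$ with
\begin{equation}\label{eq:local}
p^{\nu_p(n+a_j)}\in\mc M_j\quad\text{for all }j.
\end{equation}
\end{prop}

For the signed problem, put $\sigma_j:=\operatorname{sign}\lambda_j$. Let $\E$ denote the average over $\sqrt x<n\le x$ with weights proportional to $1/n$.

\begin{prop}\label{prop:signs}
In the setting of Proposition \ref{prop:main}, take $\mc M_j=\mc N$ for all $j$, and let $\emptyset\ne J\subsetneq\{1,\ldots,k\}$. Put $F_j:=\sigma_jg_{j,s_j}$ for $j\in J$, and $F_j:=g_{j,s_j}$ for $j\notin J$.\\
a) Conjecture \ref{conj:Ell} implies that $\sum_{n\le x}\prod_jF_j(n+a_j)=o(x)$.\\
b) If $k\le3$ then, unconditionally, $\E\prod_jF_j(n+a_j)=o(1)$.
\end{prop}

\subsection{Organization of the paper and proof strategy}
As in \cite{KM}, the orderings are equally likely because the numbers $\log|\lambda_j(n+a_j)|$ behave like independent Gaussians with a common law. The case $k=1$ of this limit theorem is due to Luca, Radziwi\l\l\ and Shparlinski \cite{LRS}, combined with Thorner's effective Sato--Tate theorem \cite{Tho}.

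The proof in \cite{KM} is by moments. Since $\log|\lambda_j|$ is unbounded and sometimes undefined, it first removes the primes with small coefficients. It then estimates multiplicative functions supported on those primes, counts the remaining integers under divisibility conditions, and evaluates all mixed moments on the sifted set.

We work with the bounded functions $g_{j,s}$, which makes these steps unnecessary. A zero of $\lambda_j$ is just another value in $\mb U$, and a small coefficient is harmless. Section \ref{sec:primes} finds the average of $g_{j,s}$ over the primes from Thorner's theorem, the one deep input, which is also used in \cite{KM}. Section \ref{sec:sieve} shows that a correlation of bounded multiplicative functions is an Euler product, up to the effect of the largest primes. Section \ref{sec:euler} combines these two lemmas, and Section \ref{sec:deduce} completes the proof of Theorem \ref{thm:main}.

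Sections \ref{sec:signs} and \ref{sec:last} concern only the signed results. The order of $k$ real numbers does not depend on the sign of the one nearest to zero, so at most $k-1$ signs matter. For $k=3$, a sampling argument then reduces the problem to Tao's two-point theorem \cite{Tao}. We need neither the three-point theorem of Tao and Ter\"av\"ainen \cite{TT} nor the Sato--Tate theorem in progressions.

\begin{rem}
The tools have a long history. Characteristic functions were applied to the Erd\H{o}s--Kac theorem by R\'enyi and Tur\'an \cite{RT}; for cusp forms, see Elliott and Kish \cite{EK}. Mangerel \cite{Man} uses the functions $|f|^{it}$ at two shifts to study the equation $f(n)=f(n+h)$.

Lemma \ref{lem:sieve} is Brun's pure sieve with complex weights, and it stands in for the Kubilius model \cite{Kub}; see \cite{KMT} for a related use of the sieve. The closest formula is Klurman's \cite[Theorem 1.3]{Klu}. Its error term involves all primes above $\log x$, and does not tend to zero for our functions when $s\asymp L^{-1/2}$.
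\end{rem}

\section{Imaginary Powers of Coefficients at Primes}\label{sec:primes}

Let $d\mu_{ST}(v):=\frac1{2\pi}\sqrt{4-v^2}\,dv$ on $[-2,2]$. The following theorem rests on the work of Newton and Thorne \cite{NT}.

\begin{thm}[\cite{Tho}, Theorem 1.1]\label{thm:ST}
Let $f$ be a form of any level. Uniformly for intervals $I\subseteq[-2,2]$ and for $z\ge3$,
$$
\frac{|\{p\le z:\lambda_f(p)\in I\}|}{\pi(z)}=\mu_{ST}(I)+O_f\left(\frac{\log(2\log z)}{\sqrt{\log z}}\right).
$$
\end{thm}

For $|s|\le1$, the beta integral gives
\begin{equation}\label{eq:psi}
\psi(s):=\int|v|^{is}d\mu_{ST}(v)=\frac{\Gamma(1+is)}{\Gamma(1+\frac{is}2)\Gamma(2+\frac{is}2)}=1-\frac{is+cs^2}2+O(|s|^3).
\end{equation}

\begin{lem}\label{lem:primes}
Uniformly for $|s|\le1$ and $3\le y\le z$,
$$
\sum_{y<p\le z}\frac{g_{j,s}(p)-\psi(s)}p\ll(\log y)^{-1/3}.
$$
\end{lem}

\begin{proof}
Put $\eta:=1/\log z$ and $\phi(v):=\max(|v|,\eta)^{is}$. The total variation of $\phi$ on $[-2,2]$ is at most $2\log(2/\eta)$. Integration by parts and Theorem \ref{thm:ST} therefore give
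$$
\frac1{\pi(z)}\sum_{p\le z}\phi(\lambda_j(p))=\int\phi\,d\mu_{ST}+O\big((\log z)^{-1/3}\big),
$$
and the integral is $\psi(s)+O(\eta)$. We have $g_{j,s}(p)=\phi(\lambda_j(p))$ unless $|\lambda_f(p)|\le\eta$ for one of the forms $f$ defining $\mc M_j$. By Theorem \ref{thm:ST} again, this excludes a proportion $O((\log z)^{-1/3})$ of the primes up to $z$. Hence
$$
\sum_{p\le z}\big(g_{j,s}(p)-\psi(s)\big)\ll z(\log z)^{-4/3}
$$
for all $z\ge3$, and partial summation finishes the proof.
\end{proof}

\section{A Sieve Estimate for Correlations}\label{sec:sieve}

Given multiplicative functions $g_1,\ldots,g_k:\mb N\to\mb U$ and a prime $p$, put
$$
G_p(n):=\prod_{j\le k}g_j\big(p^{\nu_p(n+a_j)}\big).
$$
Let $M_p$ be the mean value of $G_p$, that is, its integral over $\mb Z_p$.

\begin{lem}\label{lem:sieve}
Let $R:=\lceil L^2\rceil$ and $y:=x^{1/(4R)}$. Uniformly in $g_1,\ldots,g_k$,
$$
\frac1x\sum_{n\le x}\prod_{j\le k}g_j(n+a_j)=\prod_{p\le y}M_p+O\Bigg(\sum_{j\le k}\sum_{y<p\le2x}\frac{|g_j(p)-1|}p\Bigg)+o(1).
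$$
\end{lem}

\begin{proof}
First reset $g_j(q):=1$ at every prime power $q>y$. A product of numbers in $\mb U$ changes by at most the sum of the changes in its factors. So the left-hand side changes by $O(\sum_j\sum_{y<q\le2x}|g_j(q)-1|/q)$, and $\prod_{p\le y}M_p$ changes by $O(\sum_{p^\nu>y,\,\nu\ge2}p^{-\nu})$. The last sum is $o(1)$, so both changes are acceptable.

We now have $\prod_jg_j(n+a_j)=\prod_{p\le y}(1+z_p(n))$, where $z_p:=G_p-1$. The function $z_p$ is periodic modulo a power of $p$ not exceeding $y^2$. It is bounded by $2$, and it vanishes outside $k$ residue classes modulo $p$. Thus $|z_p|$ has mean value at most $2k/p$.

For a set $S$ of primes up to $y$, write $z_S:=\prod_{p\in S}z_p$. Any complex numbers $z_p$ with $|1+z_p|\le1$ satisfy
\begin{equation}\label{eq:bonf}
\Big|\prod_{p\le y}(1+z_p)-\sum_{|S|<R}z_S\Big|\le\sum_{|S|=R}|z_S|.
\end{equation}
This is Taylor's formula for $t\mapsto\prod_p(1+tz_p)$ on $[0,1]$. Indeed, the $R$th derivative is $R!\sum_{|S|=R}z_S\prod_{p\notin S}(1+tz_p)$, and $|1+tz_p|\le1$ by convexity.

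There are at most $y^R=x^{1/4}$ sets $S$ with $|S|\le R$. For each of them, $z_S(n)$ is bounded by $2^R$ and has period at most $y^{2R}=\sqrt x$. By the Chinese remainder theorem,
$$
\frac1x\sum_{n\le x}z_S(n)=\prod_{p\in S}(M_p-1)+O\Big(\frac{2^R}{\sqrt x}\Big),\qquad
\frac1x\sum_{n\le x}|z_S(n)|\le\prod_{p\in S}\frac{2k}p+O\Big(\frac{2^R}{\sqrt x}\Big).
$$
Apply \eqref{eq:bonf} once to the numbers $z_p(n)$ and once to the numbers $M_p-1$. This yields
$$
\frac1x\sum_{n\le x}\prod_{p\le y}(1+z_p(n))-\prod_{p\le y}M_p\ll\frac1{R!}\Big(\sum_{p\le y}\frac{2k}p\Big)^R+\frac{2^R}{x^{1/4}}.
$$
The right-hand side is $o(1)$, because the sum over $p$ is $O(L)$ and $R!\ge(L^2/e)^R$.
\end{proof}

\section{The Euler Product and Proof of Proposition \ref{prop:main}}\label{sec:euler}

\begin{proof}[Proof of Proposition \ref{prop:main}]
We apply Lemma \ref{lem:sieve} with $g_j=g_{j,s_j}$. By Mertens' theorem,
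$$
\sum_{p\le y}\frac1p=L+O(\log L),\qquad\sum_{y<p\le2x}\frac1p\ll\log L.
$$
For $w\in\mb U$ we have $|w-1|^2\le2(1-\Re w)$. The Cauchy--Schwarz inequality, Lemma \ref{lem:primes} and \eqref{eq:psi} thus give
$$
\Big(\sum_{y<p\le2x}\frac{|g_j(p)-1|}p\Big)^2\ll(\log L)\big(s_j^2\log L+(\log y)^{-1/3}\big)=o(1).
$$

It remains to evaluate $\prod_{p\le y}M_p$. For the moment, let $\mbf s$ range over $[-1,1]^k$. Each $M_p=M_p(\mbf s)$ is continuous, by dominated convergence. A large prime divides at most one of the $n+a_j$, so $M_p=1+\sum_j(g_j(p)-1)/p+O(p^{-2})$. With $\Psi(\mbf s):=\sum_j(\psi(s_j)-1)$, it follows that for large $p$,
$$
\log\big(M_p(\mbf s)e^{-\Psi(\mbf s)/p}\big)=\sum_{j\le k}\frac{g_{j,s_j}(p)-\psi(s_j)}p+O(p^{-2}).
$$
By Lemma \ref{lem:primes}, the product
$$
P(\mbf s):=\prod_pM_p(\mbf s)e^{-\Psi(\mbf s)/p}
$$
converges uniformly, and it vanishes only where one of its factors does. In particular, $P$ is continuous. Put $\delta:=P(\mbf0)=\prod_pM_p(\mbf 0)$. When all $|s_j|\le T/\sqrt L$, we conclude from \eqref{eq:psi} that
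$$
\prod_{p\le y}M_p(\mbf s)=(\delta+o(1))\exp\big(\Psi(\mbf s)(L+O(\log L))\big)=\delta\prod_{j\le k}\kappa(s_j)+o(1).
$$

Finally, $M_p(\mbf0)$ is the measure of the set of $n\in\mb Z_p$ satisfying \eqref{eq:local}. If an integer $n>-\min_ja_j$ lies in this set, then so does its residue class modulo a high power of $p$. Hence $M_p(\mbf0)>0$, which proves the last assertion.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:tau}}\label{sec:deduce}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\mc M_j=\mc N$ or $\mc M_j=\mc N_j$, according to the choice of $\mc A$.

a) Proposition \ref{prop:main} with $\mbf s=\mbf0$ says that $d(\mc A)=\delta$. We may suppose that $\delta>0$. Choose $n$ uniformly from $\mc A\cap[1,x]$, and set
$$
X_j:=\frac{\log|\lambda_j(n+a_j)|+L/2}{\sqrt{cL}}.
$$
With $s_j=t_j/\sqrt{cL}$, the proposition says that the characteristic function of $(X_1,\ldots,X_k)$ tends to $e^{-(t_1^2+\cdots+t_k^2)/2}$. By L\'evy's continuity theorem, this vector converges in law to a standard Gaussian on $\mb R^k$. The same is true of the vector with entries
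$$
Y_j:=\frac{\log|b_j(n+a_j)|-\frac{m-1}2\log n+L/2}{\sqrt{cL}}=X_j+O(L^{-1/2}),
$$
where $m$ is the common weight. The $Y_j$ are in the same order as the $|b_j(n+a_j)|$. The cone $\{y_1<\cdots<y_k\}$ has a null boundary, and its Gaussian measure is $1/k!$ by symmetry. So the probability that $Y_1<\cdots<Y_k$ tends to $1/k!$.

b) We solve \eqref{eq:local} for each prime $p$. If $p\in\mc N$, every $n\ge1$ works by \eqref{eq:hyp}. If $p\notin\mc N$ and $p\mid\Delta_{\mbf a}$, admissibility provides $n$ with $p\nmid\prod_j(n+a_j)$.

If $p\nmid\Delta_{\mbf a}$, choose $n$ with $\nu_p(n+a_1)=2$. The other shifts are then prime to $p$, so we only need $b_j(p^2)\ne0$ for all $j$. When $b_j(p)\ne0$, this is \eqref{eq:hyp}. A prime dividing the squarefree level of $f_j$ has $b_j(p)^2=p^{m-2}$. So when $b_j(p)=0$, the prime $p$ does not divide the level, and the Hecke relation gives $b_j(p^2)=-p^{m-1}$.
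\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tau}]
Since $\tau(a_j)\ne0$ for all $j$, the integer $n=0$ satisfies \eqref{eq:local} for every $p$. Hence $d(\mc A)>0$, and Theorem \ref{thm:main} a) applies. If $\tau$ never vanishes, then $\mc A=\mb N$.
\end{proof}

\section{Proof of Proposition \ref{prop:signs}}\label{sec:signs}

We keep the notation of the proposition. For fixed integers $Q\ge1$ and $r$, and uniformly for $\phi=O(1)$, a change of variable gives
\begin{equation}\label{eq:affine}
\E\,1_{n\equiv r\ (\mathrm{mod}\ Q)}\phi(n)=Q^{-1}\E\,\phi(Qn+r)+o(1).
\end{equation}
We use two results from the literature.

\begin{thm}[\cite{MRT}, Lemma C.1; \cite{Tao}, Theorem 1.3]\label{thm:cited}\ \\
a) Let $\sigma:\mb N\to[-1,1]$ be a fixed multiplicative function such that $\mb D(\sigma,\chi;x)\to\infty$ for every real character $\chi$. Then $\inf_{|t|\le x}\mb D(\sigma,\chi(n)n^{it};x)\to\infty$ for every character $\chi$.\\
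b) Let $g_1,g_2:\mb N\to\mb U$ be multiplicative, possibly depending on $x$, with $g_1$ non-pretentious. For fixed integers $Q\ge1$ and $r_1\ne r_2$, we have
$$
\E\,g_1(Qn+r_1)g_2(Qn+r_2)=o(1).
$$
\end{thm}

\subsection{The factors with a sign}

\begin{lem}\label{lem:nonpret}
If $j\in J$, then $F_j$ is non-pretentious.
\end{lem}

\begin{proof}
Let $\chi$ be a real character. Twisting $f_j$ by $\chi$ gives a form $f$ with $\lambda_f(p)=\chi(p)\lambda_j(p)$ for all large $p$. By Theorem \ref{thm:ST}, we have $\sigma_j(p)\chi(p)=-1$ for half of the primes, so $\mb D(\sigma_j,\chi;x)\to\infty$. Theorem \ref{thm:cited} a), applied with $Ax$ in place of $x$, shows that $\sigma_j$ is non-pretentious. By Lemma \ref{lem:primes} and \eqref{eq:psi},
$$
\mb D(F_j,\sigma_j;x)^2=\sum_{p\le x}\frac{1-\Re g_{j,s_j}(p)}p\ll1+s_j^2L\ll1.
$$
The triangle inequality for $\mb D$ completes the proof.
\end{proof}

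\subsection{The factor without a sign}
In this subsection $k=3$ and $3\notin J$. We show that $F_3$ may be replaced by $\kappa(s_3)1_{\mc N}$. Put
$$
u:=g_{3,s_3}-\kappa(s_3)g_{3,0}=F_3-\kappa(s_3)1_{\mc N},
$$
so that $|u|\le2$. The first lemma says that blocks of values of $u$ do not correlate with any short list of patterns. Its proof is Azuma's exponential moment argument \cite{Azu}.

\begin{lem}\label{lem:list}
Fix $H\in\mb N$ and $\theta>0$. Uniformly over finite non-empty sets $V\subset\mb U^H$,
$$
\E\max_{\mbf v\in V}\Re\frac1H\sum_{h=1}^Hv_hu(n+h)\le\theta+\frac{2\log|V|}{\theta H}+o(1).
$$
\end{lem}

\begin{proof}
Changing $L$ by $O(1)$ changes $\kappa(s_j)$ by $o(1)$. So by partial summation, Proposition \ref{prop:main} also holds for the average $\E$.

Consider a product of $r\ge1$ factors $u(n+h)$ or $\overline u(n+h)$, with distinct shifts $h\le H$. Note that $\overline u=g_{3,-s_3}-\kappa(-s_3)g_{3,0}$. Expand the product into $2^r$ terms, and apply the proposition to $r$ copies of $f_3$. The main terms agree up to sign, and half of the signs are negative. Hence every such product has average $o(1)$.

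For $\mbf v\in\mb U^H$, let $\xi_h:=\frac12\Re(v_hu(n+h))\in[-1,1]$. Convexity gives $e^{\theta\xi_h}\le\cosh\theta+\xi_h\sinh\theta$. Multiplying over $h$ and averaging, we get
$$
\E\,e^{\theta(\xi_1+\cdots+\xi_H)}\le(\cosh\theta)^H+o(1)\le e^{\theta^2H/2}+o(1),
$$
uniformly in $\mbf v$. Now sum over $\mbf v\in V$, take logarithms and apply Jensen's inequality.
\end{proof}

The next proof begins with the dilation step of \cite{Tao}. Where that paper uses entropy decrement, we sample at random. The idea comes from Maurey's empirical method and from the lower bound of Katz and Trevisan \cite{KT} for locally decodable codes.

\begin{lem}\label{lem:sample}
For fixed non-zero integers $h_1,h_2$, we have
$$
K:=\E\,u(n)F_1(n+h_1)F_2(n+h_2)=o(1).
$$
\end{lem}

\begin{proof}
Fix $\theta\in(0,1)$ and put $\rho:=\theta^4$. Fix a finite set $\mc P\subset\mc N$ of primes with $\ell:=\sum_{p\in\mc P}1/p\ge\theta^{-10}$. Let $\omega(n)$ count the primes of $\mc P$ that divide $n$. By \eqref{eq:affine},
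\begin{equation}\label{eq:turan}
\E\,\omega=\ell+o(1),\qquad\E(\omega-\ell)^2\le\ell+o(1).
\end{equation}

\emph{Part 1: Dilation.}
Let $p\in\mc P$. Then $|F_1(p)F_2(p)|=1$, so there is $\epsilon_p$ of modulus $1$ with $\epsilon_pF_1(p)F_2(p)K=|K|$. Since $g_{3,s_3}(p)\to1$, we also have $u(pn)=u(n)+o(1)$, uniformly for $p\nmid n$. Multiplicativity and \eqref{eq:affine} give
$$
\E\,1_{p\mid n}\,\epsilon_pu(n)F_1(n+ph_1)F_2(n+ph_2)=\frac{|K|}p+O(p^{-2})+o(1).
$$
Summing over $p$, we obtain $|K|=\Re\E\,u(n)w(n)+O(\theta)+o(1)$, where
$$
w(n):=\frac1\ell\sum_{p\in\mc P,\ p\mid n}\epsilon_pF_1(n+ph_1)F_2(n+ph_2).
$$

\emph{Part 2: Sampling.}
For $j\in\{1,2\}$ and $n\in\mb N$, choose independent random variables $\tilde F_j(n)$ with expectation $F_j(n)$. We take each to be $0$ with probability $1-\rho$, and one of the four numbers $(\pm1\pm i)/\rho$ otherwise. This is possible because $\mb U$ lies in the convex hull of $\pm1\pm i$. From now on, $\E$ includes the expectation over these choices.

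Define $\tilde w$ as $w$, with $\tilde F_j$ in place of $F_j$. For fixed $n$ its summands are independent, because $h_1h_2\ne0$. So $\tilde w(n)$ has expectation $w(n)$ and variance at most $4\omega(n)/(\rho\ell)^2$. Let $w^*(n)$ be the point of $\mb U$ nearest to $\tilde w(n)$. Projection onto $\mb U$ does not increase distances, and $|w|\le\omega/\ell$. Hence
$$
|w^*-w|\le|\tilde w-w|+|\omega/\ell-1|.
$$
By Cauchy--Schwarz and \eqref{eq:turan}, it follows that $\E|w^*-w|\le3/(\rho\sqrt\ell)+o(1)\le3\theta+o(1)$. Using \eqref{eq:affine} with $Q=1$, we find that for any fixed $H$,
\begin{equation}\label{eq:block}
|K|=\E\Re\frac1H\sum_{h=1}^Hw^*(n+h)u(n+h)+O(\theta)+o(1).
\end{equation}

\emph{Part 3: Counting patterns.}
Let $Q:=\prod_{p\in\mc P}p$. Fix $H\ge\theta^{-2}\log Q$ that also exceeds every $p|h_j|$ with $p\in\mc P$. The vector $(w^*(n+h))_{1\le h\le H}$ is determined by $n\bmod Q$ and by the array of $6H$ numbers $\tilde F_j(n+h)$ with $-H<h\le2H$.

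By Markov's inequality, outside an event of probability at most $6\theta$, this array has at most $\theta^3H$ non-zero entries. The number of such arrays is at most
$$
\sum_{r\le\theta^3H}\binom{6H}r4^r\le\theta^{-3\theta^3H}(1+4\theta^3)^{6H}=e^{O(\theta^2H)}.
$$
So outside that event, the vector lies in a set $V\subset\mb U^H$ with $\log|V|\ll\theta^2H$. This set depends neither on $n$ nor on the random choices. Lemma \ref{lem:list} and \eqref{eq:block} now give $|K|\le O(\theta)+o(1)$. Since $\theta$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:signs}]
Part a) follows from Lemma \ref{lem:nonpret}. So does the case $k=2$ of part b), by Theorem \ref{thm:cited} b).

Let $k=3$, and relabel so that $1\in J$ and $3\notin J$. By Lemma \ref{lem:sample} with $h_j=a_j-a_3$, it suffices to prove that
\begin{equation}\label{eq:two}
\E\,F_1(n+a_1)F_2(n+a_2)1_{\mc N}(n+a_3)=o(1).
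\end{equation}
Fix $z$, and let $\mc N^{(z)}\supseteq\mc N$ be the set of $n$ such that every prime power $q\le z$ exactly dividing $n$ lies in $\mc N$. This set is periodic. So \eqref{eq:two} holds with $\mc N^{(z)}$ in place of $\mc N$, by \eqref{eq:affine} and Theorem \ref{thm:cited} b). The upper density of $\mc N^{(z)}\setminus\mc N$ is at most the sum of $1/q$ over prime powers $q>z$ outside $\mc N$. By Lemma \ref{lem:primes} with $s=0$, this sum tends to zero as $z\to\infty$. This proves \eqref{eq:two}.
\end{proof}

\section{Proof of Theorems \ref{thm:uncond} and \ref{thm:cond}}\label{sec:last}

\begin{proof}
We treat both theorems together. For Theorem \ref{thm:cond}, read $\E$ below as the uniform average over $n\le x$. We may suppose that $\delta=d(\mc A)>0$. For a permutation $\alpha$ of $\{1,\ldots,k\}$, put
$$
\mc B_\alpha:=\{n\in\mc A:|b_{\alpha(1)}(n+a_{\alpha(1)})|<\cdots<|b_{\alpha(k)}(n+a_{\alpha(k)})|\}.
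$$
By Theorem \ref{thm:main}, each of these disjoint sets has density $\delta/k!$. Together they therefore cover $\mc A$ up to a set of density zero.

Let $\emptyset\ne J\subsetneq\{1,\ldots,k\}$, and put $\sigma_J(n):=\prod_{j\in J}\sigma_j(n+a_j)$. Give each $n\in\mc A$ the additional weight $1+\sigma_J(n)\ge0$. By Proposition \ref{prop:signs}, this changes neither the limiting total mass nor the limiting characteristic function of $(X_1,\ldots,X_k)$. The argument of Section \ref{sec:deduce} thus gives $\E\,1_{\mc B_\alpha}(1+\sigma_J)\to\delta/k!$. In other words,
\begin{equation}\label{eq:orth}
\E\,1_{\mc B_\alpha}\sigma_J\to0.
\end{equation}

The order of two real numbers is decided by the sign of the one with larger absolute value. Hence $n\in\mc B_\alpha$ lies in $\mc C$ exactly when, for each $r\ge2$, one of the following holds:
\begin{itemize}
\item $\alpha(r)$ is larger than all of $\alpha(1),\ldots,\alpha(r-1)$, and $\sigma_{\alpha(r)}(n+a_{\alpha(r)})=1$;
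\item $\alpha(r)$ is smaller than all of them, and $\sigma_{\alpha(r)}(n+a_{\alpha(r)})=-1$.
\end{itemize}
Choosing $\alpha(k),\ldots,\alpha(2)$ in turn shows that this is possible for exactly $2^{k-1}$ permutations. For each of them, the indicator of $\mc C$ on $\mc B_\alpha$ has the shape
$$
\prod_{j\ne\alpha(1)}\frac{1\pm\sigma_j(n+a_j)}2.
$$
Expanding this product and using \eqref{eq:orth}, we obtain
$$
\E\,1_{\mc C}\to2^{k-1}\cdot2^{-(k-1)}\cdot\frac\delta{k!}=\frac\delta{k!}.
$$
This is Theorem \ref{thm:cond}. Theorem \ref{thm:uncond} follows on splitting the logarithmic average over $n\le x$ at the points $x^{1/2},x^{1/4},\ldots$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Azu} K. Azuma, \emph{Weighted sums of certain dependent random variables}, T\^ohoku Math. J. \textbf{19} (1967), 357--367.
\bibitem{BDGL} Yu. F. Bilu, J.-M. Deshouillers, S. Gun and F. Luca, \emph{Random ordering in modulus of consecutive Hecke eigenvalues of primitive forms}, Compos. Math. \textbf{154} (2018), 2441--2461.
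\bibitem{EK} P. D. T. A. Elliott and J. Kish, \emph{Harmonic analysis on the positive rationals II: multiplicative functions and Maass forms}, J. Math. Sci. Univ. Tokyo \textbf{23} (2016), 615--658.
\bibitem{Erd} P. Erd\H{o}s, \emph{On the distribution function of additive functions}, Ann. of Math. \textbf{47} (1946), 1--20.
\bibitem{KT} J. Katz and L. Trevisan, \emph{On the efficiency of local decoding procedures for error-correcting codes}, Proc. 32nd ACM Symposium on Theory of Computing (2000), 80--86.
\bibitem{Klu} O. Klurman, \emph{Correlations of multiplicative functions and applications}, Compos. Math. \textbf{153} (2017), 1622--1657.
\bibitem{KM} O. Klurman and A. P. Mangerel, \emph{Monotone chains of Fourier coefficients of Hecke cusp forms}, arXiv:2009.03225.
\bibitem{KMT} O. Klurman, A. P. Mangerel and J. Ter\"av\"ainen, \emph{On Elliott's conjecture and applications}, arXiv:2304.05344.
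\bibitem{Kub} J. Kubilius, \emph{Probabilistic Methods in the Theory of Numbers}, Amer. Math. Soc., 1964.
\bibitem{LRS} F. Luca, M. Radziwi\l\l\ and I. E. Shparlinski, \emph{On the typical size and cancellations among the coefficients of some modular forms}, Math. Proc. Cambridge Philos. Soc. \textbf{166} (2019), 173--189.
\bibitem{Man} A. P. Mangerel, \emph{On equal consecutive values of multiplicative functions}, Discrete Anal. (2024), Paper No. 12.
\bibitem{MRT} K. Matom\"aki, M. Radziwi\l\l\ and T. Tao, \emph{An averaged form of Chowla's conjecture}, Algebra Number Theory \textbf{9} (2015), 2167--2196.
\bibitem{NT} J. Newton and J. A. Thorne, \emph{Symmetric power functoriality for holomorphic modular forms}, I and II, Publ. Math. IH\'ES \textbf{134} (2021), 1--116 and 117--152.
\bibitem{RT} A. R\'enyi and P. Tur\'an, \emph{On a theorem of Erd\H{o}s--Kac}, Acta Arith. \textbf{4} (1958), 71--84.
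\bibitem{Tao} T. Tao, \emph{The logarithmically averaged Chowla and Elliott conjectures for two-point correlations}, Forum Math. Pi \textbf{4} (2016), e8.
\bibitem{TT} T. Tao and J. Ter\"av\"ainen, \emph{The structure of logarithmically averaged correlations of multiplicative functions, with applications to the Chowla and Elliott conjectures}, Duke Math. J. \textbf{168} (2019), 1977--2027.
\bibitem{Tho} J. Thorner, \emph{Effective forms of the Sato--Tate conjecture}, Res. Math. Sci. \textbf{8} (2021), Paper No. 4.
\end{thebibliography}
\end{document}
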